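\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prp}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Specht property of generic finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

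\subjclass[2020]{Primary 17A30. Secondary 17A50, 17A60, 16R10}

\keywords{nonassociative algebras, polynomial identities, finite basis problem, Specht property, $T$-spaces, simple algebras}

\begin{abstract}
Let $A$ be a finite-dimensional nonassociative algebra over a field of characteristic zero. We prove that if $A$ has no nonzero element of square zero over the algebraic closure, then $\var(A)$ and all its subvarieties have finite bases of identities. No identity is imposed on $A$. Consequently, in every dimension, all algebras outside an explicit hypersurface in the space of structure constants have the Specht property, and the same is true for commutative algebras. In contrast, a generic anticommutative algebra of dimension at least four has no finite basis of identities. We also construct a three-dimensional central simple algebra without a finite basis of identities and a two-dimensional central simple algebra whose variety has a continuum of subvarieties.
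\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $\F$ is a field of characteristic zero, and an algebra is a vector space over $\F$ with an arbitrary bilinear multiplication. The elements of the free nonassociative algebra $\F\{x_1,x_2,\ldots\}$ that vanish on an algebra $A$ form its $T$-ideal of identities $\Id(A)$ and define the variety $\var(A)$. We say that $A$ has a \emph{finite basis of identities} if $\Id(A)$ is finitely generated as a $T$-ideal. We say that $A$, or $\var(A)$, has the \emph{Specht property} if this is true of every $T$-ideal containing $\Id(A)$.

Kemer \cite{Kemer} proved that every associative algebra has the Specht property. Analogues of his theorem were obtained by Vais and Zelmanov \cite{VZ} for finitely generated Jordan algebras and by Iltyakov \cite{Ilt91,Ilt92} for finitely generated alternative algebras and finite-dimensional Lie algebras. Dotsenko, Ismailov, and Umirbaev \cite{DIU} established the Specht property for Novikov algebras. Each of these theorems concerns a class defined by particular identities. We refer to \cite{Drensky} for a recent survey.

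For arbitrary algebras, finite dimension does not guarantee a finite basis. Counterexamples were found by Polin \cite{Polin}, by L'vov \cite{Lvov} in dimension six, by Mal'tsev and Parfenov \cite{MP} in dimension five, and by Isaev and Kislitsin \cite{IK1} in dimension four. Shestakov asked whether a counterexample can be central simple (Dniester Notebook, Problem 3.103). Isaev and Kislitsin \cite{IK2} gave such an example of dimension seven. Kislitsin then found a simple anticommutative example of dimension seven \cite{Kis17} and a central simple example of dimension six \cite{Kis23}.

Both kinds of behavior occur among right-symmetric algebras. Ismailov and Umirbaev constructed a finite-dimensional right-symmetric algebra with no finite basis of identities \cite{IU24}. Recently, they found a finite basis for the two-dimensional simple right-symmetric algebra $B$, given by
$$
e_1e_1=2e_1,\qquad e_1e_2=0,\qquad e_2e_1=e_2,\qquad e_2e_2=e_1,
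$$
and studied the proper subvarieties of $\var(B)$ \cite{IU26}. This raises the question of which behavior is typical and how it can be recognized from a multiplication table. For finite sets with operations, Murskii \cite{Murskii} proved that almost all of them have finite bases of identities.

In this paper, we prove an analogue of Murskii's theorem for finite-dimensional algebras, with an explicit criterion. Call a finite-dimensional algebra $A$ \emph{reduced} if
$$
a^2=0\quad\Longrightarrow\quad a=0
\qquad\text{for all }a\in A\otimes\overline{\F}.
$$
Our main result is that \emph{every reduced algebra has the Specht property}. It is enough for $A$ to be reduced modulo a strongly nilpotent ideal (Theorem~\ref{main}). A $d$-dimensional algebra is reduced precisely when the resultant of the $d$ quadratic forms giving the coordinates of $a^2$ is nonzero. Thus the algebras without the Specht property lie in a hypersurface of the space of structure constants, both for arbitrary and for commutative algebras (Corollary~\ref{generic}).

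In an anticommutative algebra every square is zero, and the answer is reversed. We prove that, for every $d\ge4$, a nonempty Zariski open set of $d$-dimensional anticommutative algebras consists of central simple algebras with no finite basis of identities (Theorem~\ref{anti}). We also lower the dimension in Shestakov's problem from six to three (Theorem~\ref{three}), and we show that the smallest dimension in which the Specht property fails is two (Theorem~\ref{two}). We do not decide whether every two-dimensional algebra has a finite basis of identities.

The main result is derived from the following statement, which is an equivalence over an algebraically closed field. The space of \emph{all} multilinear forms on $A$ is Noetherian under permutations of the variables and substitutions $x\mapsto xy$ if and only if $A$ is reduced (Theorem~\ref{noether}). Applied to $A$, it gives the ascending chain condition above $\Id(A)$. Applied to $A\times A$, it gives a finite basis of $\Id(A)$ itself.

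For $A=\F\times\cdots\times\F$, this Noetherian property follows from the theorem of Sam and Snowden on finite sets and surjections \cite{SS}; see also \cite{SST} and the earlier results of Grishin \cite{Grishin} and Shchigolev \cite{Shchigolev} on associative $T$-spaces. As in \cite{SS}, we use leading terms with respect to the order of the variables. We combine them with the method of Razmyslov and Zubrilin \cite{Razmyslov,Zubrilin}, in which alternating polynomials absorb traces.

Section 2 deals with reduced algebras and their multiplication operators. In Section 3, we introduce modules of multilinear forms and two filtrations on them. The Noetherian property is proved in Section 4, and the Specht property in Section 5. Section 6 contains the negative results and can be read independently.

\section{Reduced algebras}

In Sections 2--4, the field $\F$ is algebraically closed and $A$ is a finite-dimensional algebra. The operators of left and right multiplication by $a$ are denoted by $L_a$ and $R_a$.

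Let $q:\F^r\to\F^r$ be given by $r$ quadratic forms. Recall that the resultant $\Res(q)$ is an integer polynomial in their coefficients which vanishes if and only if the forms have a nontrivial common zero, and that
\begin{equation}\label{res}
\Res(h\circ q\circ g)=(\det h)^{2^{r-1}}(\det g)^{2^r}\Res(q)
\end{equation}
for linear maps $g,h$; see \cite[Chapter 13]{GKZ}.

\begin{lemma}\label{closure}
Subalgebras, finite direct products, and quotients of reduced algebras are reduced.
\end{lemma}

\begin{proof}
Only quotients require an argument. Let $I$ be an ideal of $A$, and suppose that $a\notin I$ and $a^2\in I$. Squaring maps $\F a+I$ into $I$. This map is given by $\dim I$ quadratic forms in $\dim I+1$ variables, so it has a nontrivial zero. Hence $A$ is not reduced.
\end{proof}

\begin{lemma}\label{finite-sub}
A reduced algebra has only finitely many subalgebras.
\end{lemma}

\begin{proof}
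The subalgebras of dimension $r\ge1$ form a closed subset $\Sigma$ of the Grassmannian. For a basis $b$ of such a subalgebra, let $\rho(b)\ne0$ be the resultant of its squaring map, written in this basis. By \eqref{res}, a change of basis $g$ multiplies $\rho$ by $(\det g)^{2^{r-1}}$. It multiplies each Pl\"ucker coordinate $p$ by $\det g$. Therefore $p^{2^{r-1}}/\rho$ is a regular function on the projective variety $\Sigma$ and takes only finitely many values. The same is then true of the ratios of the Pl\"ucker coordinates, so $\Sigma$ is finite.
\end{proof}

For the rest of this section, $A$ is reduced and $m=\dim A\ge1$. A \emph{section} of $A$ is a quotient $W=I'/I''$ of two ideals $I''\subseteq I'$ of $A$. The operators $L_a,R_a$ $(a\in A)$ act on $W$. Let $\Ann W$ be the largest ideal of $A$ whose elements act on $W$ as zero from both sides. A nonzero section is a \emph{chief factor} if no ideal lies strictly between $I''$ and $I'$. In this case $W^2\ne0$ by Lemma~\ref{closure}, and hence
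\begin{equation}\label{ann}
I'\cap\Ann W=I''.
\end{equation}
Thus a chief factor $W$ can be identified with a minimal ideal of $A/\Ann W$.

Let $\cO$ be the ring of polynomial functions on $A^{\oplus m}$. The $m$ projections $A^{\oplus m}\to A$ are the \emph{generic elements} $\xi_1,\ldots,\xi_m\in\cO\otimes A$. Let $G$ be the $\F$-algebra that they generate. For a section $W$, denote by
$$
U(W)\subseteq\cO\otimes\End W
$$
the unital $\F$-algebra generated by all $L_g,R_g$ with $g\in G$. Let $\cT(W)\subseteq\cO$ be the unital $\F$-algebra generated by the traces of the elements of $U(A/\Ann W)$.

\begin{lemma}\label{central}
Let $W$ be a chief factor, and suppose that the entries of $a\in A^{\oplus m}$ generate $A$. Then there is $c\in\cO$ such that $c(a)\ne0$ and
$$
ct\cdot 1_W\in U(W)\qquad\text{for all }t\in\cT(W).
$$
\end{lemma}

\begin{proof}
Put $\bar A=A/\Ann W$ and $d=\dim\bar A$, and regard $W$ as a minimal ideal of $\bar A$. Let $\cE\subseteq\End\bar A$ be the unital algebra generated by all multiplication operators. By Burnside's theorem, restriction maps $\cE$ onto $\End W$.

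We first show that
\begin{equation}\label{hom}
\Hom(\bar A,W)\subseteq\cE.
\end{equation}
The set $\cE_0=\cE\cap\Hom(\bar A,W)$ is an ideal of $\cE$ containing $L_w$ and $R_w$ for all $w\in W$. The common kernel of its elements is therefore an ideal of $\bar A$ that annihilates $W$, so it is zero. Hence the forms $\psi\circ T$, where $\psi\in W^*$ and $T\in\cE_0$, span $\bar A^*$. For every $w\in W$, the map $x\mapsto\psi(Tx)w$ belongs to $\cE$ by Burnside's theorem. This proves \eqref{hom}.

Since $W^2\ne0$, we can choose $w\in W$ with $L_w\ne0$ on $W$, and then $P_j,Q_j\in\cE$ with $\sum_jP_jL_wQ_j=1$ on $W$. Let $\psi_1,\ldots,\psi_d$ be a basis of $\bar A^*$. By \eqref{hom}, the operators $T_i:x\mapsto\psi_i(x)w$ belong to $\cE$. Since $a$ generates $A$, evaluation at $a$ maps $U(\bar A)$ onto $\cE$. Choose preimages $\widehat P_j,\widehat Q_j,\widehat T_i\in U(\bar A)$. For $x,x_1,\ldots,x_d\in\cO\otimes\bar A$, define operators on $\cO\otimes W$ by
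\begin{align*}
\theta_i(x)&=\sum_j\widehat P_jL_{\widehat T_ix}\widehat Q_j,\\
\Theta(x_1,\ldots,x_d)&=\sum_{\sigma\in S_d}\sgn(\sigma)\,
\theta_1(x_{\sigma(1)})\cdots\theta_d(x_{\sigma(d)}).
\end{align*}
The value of $\Theta(x_1,\ldots,x_d)$ at $a$ is $\det\bigl(\psi_i(x_j(a))\bigr)1_W$. Moreover, $\Theta$ is an alternating $\cO$-multilinear function on a free module of rank $d$. Consequently,
\begin{equation}\label{trace}
\tr(T)\,\Theta(x_1,\ldots,x_d)=\sum_{i=1}^d\Theta(x_1,\ldots,Tx_i,\ldots,x_d)
\end{equation}
for every $T\in U(\bar A)$.

The image $\bar G$ of $G$ in $\cO\otimes\bar A$ is invariant under $U(\bar A)$. Hence the values of $\Theta$ on $\bar G$ lie in $U(W)$. Let $H$ be the ideal of $U(W)$ that they generate. By \eqref{trace}, we have $\cT(W)H\subseteq H$. Evaluation at $a$ maps $\bar G$ onto $\bar A$ and $U(W)$ onto $\End W$, so it maps $H$ onto $\End W$.

By \cite{Formanek}, there is an associative polynomial $p$ without constant term whose values on $\End W$ are scalar and not all zero. Choose $h_1,\ldots,h_s\in H$ such that $p(h_1(a),\ldots,h_s(a))\ne0$. Then $p(h_1,\ldots,h_s)=c\cdot1_W\in H$, and $c$ has the required properties.
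\end{proof}

For a subalgebra $C$ of $A$, let $\mathfrak p_C\subseteq\cO$ be the ideal of functions vanishing on $C^{\oplus m}$.

\begin{prp}\label{conductor}
Let $W_1,\ldots,W_p$ be chief factors such that $\bigcap_j\Ann W_j=0$. Let $\cZ\subseteq\cO$ be the algebra generated by all $c$ such that $c\cdot1_{W_j}\in U(W_j)$ for some $j$. Then there are a finitely generated unital subalgebra $\cR\subseteq\cO$ and an ideal $J$ of $\cR$ with the following properties:
\begin{enumerate}
\item[(a)] $\cO$ is a finitely generated $\cR$-module;
\item[(b)] $J\subseteq\cZ$;
\item[(c)] for every $l\ge1$ there is $k$ such that $\bigcap_C\mathfrak p_C^k\subseteq J^l\cO$, where $C$ runs over all subalgebras $C\ne A$, including $0$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $\cT$ be the graded subalgebra of $\cO$ generated by all $\cT(W_j)$. Suppose that its homogeneous elements of positive degree vanish at $a\in A^{\oplus m}$, and let $C$ be the subalgebra generated by $a$. The nonunital algebra of operators on $A/\Ann W_j$ generated by $L_b,R_b$ $(b\in C)$ consists of operators of trace zero, so it is nilpotent. If the image of $C$ in $A/\Ann W_j$ were nonzero, it would contain a nonzero element killed by all these operators. This element would have square zero, contrary to Lemma~\ref{closure}. Thus $C\subseteq\bigcap_j\Ann W_j=0$, and $a=0$.

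By the Nullstellensatz, the ideal of $\cO$ generated by the positive-degree part of $\cT$ contains all monomials of some degree $n$. Induction on the degree shows that the monomials of degree less than $n$ generate $\cO$ as a $\cT$-module. Set
$$
J=\{c\in\cO:c\cT\subseteq\cZ\},\qquad \cR=\cT+J.
$$
Then $J\subseteq\cZ$, $\cT J\subseteq J$, and $J^2\subseteq J$. Hence $\cR$ is a subalgebra, $J$ is an ideal of it, and (a) and (b) hold. By (a) and the Artin--Tate lemma, the algebra $\cR$ is finitely generated.

If $a$ generates $A$, then the product of the functions given by Lemma~\ref{central} for $W_1,\ldots,W_p$ belongs to $J$ and does not vanish at $a$. Therefore the zero set of $J$ lies in the union of the spaces $C^{\oplus m}$ with $C\ne A$. This union is finite by Lemma~\ref{finite-sub}. It follows that every prime ideal of $\cO$ containing $J$ contains some $\mathfrak p_C$. Thus each primary component of $J^l\cO$ contains a power of some $\mathfrak p_C$, which gives (c).
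\end{proof}

\section{Modules of multilinear forms}

In this section, $A$ need not be reduced. Put
$$
M_n(A)=(A^*)^{\otimes n},\qquad M(A)=\bigoplus_{n\ge0}M_n(A).
$$
We view the elements of $M_n(A)$ as multilinear forms $f(x_1,\ldots,x_n)$ on $A$. For each $n$, consider the projection onto $M_n(A)$, the permutations of $x_1,\ldots,x_n$, and the \emph{substitutions}
\begin{equation}\label{subst}
f\longmapsto f(x_1,\ldots,x_{i-1},x_ix_{i+1},x_{i+2},\ldots,x_{n+1}),
\qquad 1\le i\le n.
\end{equation}
These operators are extended by zero to the other degrees. Let $\Lambda$ be the free unital associative algebra on symbols denoting all these operators. It does not depend on $A$, and $M(A)$ is a $\Lambda$-module.

Our induction requires a Noetherian condition that is preserved by tensor products. For algebras, the corresponding notion appears in \cite{ASZ}.

\begin{definition}
A module $M$ over a unital associative algebra $\Lambda'$ is \emph{universally Noetherian} if $Y\otimes M$ is a Noetherian $\Gamma\otimes\Lambda'$-module for every unital associative algebra $\Gamma$ and every Noetherian $\Gamma$-module $Y$.
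\end{definition}

\begin{lemma}\label{un}
\begin{enumerate}
\item[(a)] Finite-dimensional modules are universally Noetherian, and the property passes to submodules, quotients, and extensions.
\item[(b)] If $M'$ and $M''$ are universally Noetherian over $\Lambda'$ and $\Lambda''$, then so is $M'\otimes M''$ over $\Lambda'\otimes\Lambda''$.
\item[(c)] A finitely generated module over a finitely generated commutative associative algebra is universally Noetherian.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) follows from the exactness of the tensor product over $\F$. For (b), apply the definition twice. Statement (c) follows from (a) and the Hilbert basis theorem for modules: $Y[t_1,\ldots,t_s]$ is Noetherian over $\Gamma[t_1,\ldots,t_s]$.
\end{proof}

Let $M=\bigoplus_nM_n$ be a $\Lambda'$-module such that the projections onto the $M_n$ are given by elements of $\Lambda'$. Suppose that a finite chain of subspaces from $0$ to $M_n$ is chosen for every $n$. We call the quotients $V/V'$ of consecutive terms the \emph{layers}. An operator on a direct sum of layers is \emph{induced} if, on each layer $V/V'$, it is a map to some layer $V_1/V_1'$ given by an element $\lambda\in\Lambda'$ with $\lambda V\subseteq V_1$ and $\lambda V'\subseteq V_1'$. The element $\lambda$ may depend on the layer and may be zero.

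\begin{lemma}\label{layers}
Suppose that the layers are divided into finitely many classes, and that the direct sum of the layers in each class is universally Noetherian over an algebra whose generators act by induced operators. Then $M$ is universally Noetherian.
\end{lemma}

\begin{proof}
For a submodule $N\subseteq Y\otimes M$, let $\operatorname{gr}N$ be the direct sum, over all layers, of the images of $N\cap(Y\otimes V)$ in $Y\otimes(V/V')$. The part of $\operatorname{gr}N$ belonging to each class is invariant under $\Gamma$ and under the induced operators. Hence, for an ascending chain of submodules $N_i$, the chain $\operatorname{gr}N_i$ stabilizes. The submodules $N_i$ are graded, and there are finitely many layers in each degree. Therefore $\operatorname{gr}N_i=\operatorname{gr}N_{i+1}$ implies $N_i=N_{i+1}$.
\end{proof}

Given a decomposition of vector spaces $A=\bigoplus_{i\ge0}A_i$ and a word $w=w_1\cdots w_n$ in nonnegative integers, put
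$$
A_w^*=A_{w_1}^*\otimes\cdots\otimes A_{w_n}^*.
$$
Let $M(A)^{(r)}$ be the sum of all $A_w^*$ with $w_1+\cdots+w_n=r$, for all $n$. We call its elements forms of \emph{weight} $r$.

\begin{lemma}\label{graded}
Suppose that $A_iA_j\subseteq A_{i+j}$ for all $i,j$, and that $M(A_0)$ is universally Noetherian. Then each $M(A)^{(r)}$ is a universally Noetherian $\Lambda$-module.
\end{lemma}

\begin{proof}
Substitutions preserve weight, so $M(A)^{(r)}$ is a submodule. Order the words of length $n$ and sum $r$ lexicographically, and take the chain of subspaces $\bigoplus_{w'\le w}A_{w'}^*$. Its layers are the spaces $A_w^*$. Write
$$
w=0^{n_0}j_10^{n_1}\cdots j_s0^{n_s},\qquad j_1,\ldots,j_s>0,
$$
and divide the layers into classes according to $(j_1,\ldots,j_s)$. There are finitely many classes. The sum of the layers in one class is
\begin{equation}\label{blocks}
M(A_0)\otimes A_{j_1}^*\otimes M(A_0)\otimes\cdots\otimes A_{j_s}^*\otimes M(A_0).
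\end{equation}
It is universally Noetherian over $\Lambda^{\otimes(s+1)}$ by Lemma~\ref{un}. By Lemma~\ref{layers}, it remains to check that the generators of this algebra act by induced operators. This is clear for the projections.

Let $\lambda$ be a permutation or a substitution within one block of zeros of $w$. It maps $A_w^*$ into $A_{\bar w}^*$, where $\bar w=w$ for a permutation, and $\bar w$ has one more zero in that block for a substitution. This map is the required operator on \eqref{blocks}. Now let $w'<w$, and let $q$ be the first position where the words differ. Since $w_q>w_q'\ge0$, the position $q$ is outside the block. If the block precedes $q$, then $w'$ has zeros in the same positions, and $\lambda$ changes $w'$ in the same way as $w$. If the block follows $q$, then $\lambda$ does not change the first $q$ letters of either word. In both cases, $\lambda A_{w'}^*$ lies in the sum of the spaces $A_{w''}^*$ with $w''<\bar w$.
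\end{proof}

For a subalgebra $C$ of $A$, let $M^k(A,C)$ be the span of all tensor products of linear forms, at least $k$ of which vanish on $C$. An ideal $\mathfrak n$ of $A$ is \emph{strongly nilpotent} if, for some $k$, every product of elements of $A$ with at least $k$ factors in $\mathfrak n$ is zero, for every arrangement of brackets.

\begin{prp}\label{filtered}
\begin{enumerate}
\item[(a)] If $C$ is a subalgebra of $A$ and $M(C)$ is universally Noetherian, then $M^k(A,C)$ is a submodule and $M(A)/M^k(A,C)$ is universally Noetherian for every $k$.
\item[(b)] If $\mathfrak n$ is a strongly nilpotent ideal and $M(A/\mathfrak n)$ is universally Noetherian, then every finitely generated submodule of $M(A)$ is universally Noetherian.
\end{enumerate}
\end{prp}

\begin{proof}
For a decomposition of vector spaces $A=\bigoplus_i A_i$, let $A'$ be the graded algebra on the same space obtained by keeping only the $A_{i+j}$-component of each product in $A_iA_j$. The weight-preserving part of a substitution on $M(A)$ is the same substitution on $M(A')$.

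(a) Take $A_0=C$, and let $A_1$ be a complement. Then $A_iA_j\subseteq\sum_{l\le i+j}A_l$, so substitutions do not decrease weight. Thus $M^k(A,C)=\bigoplus_{r\ge k}M(A)^{(r)}$ is a submodule. The quotient has a finite filtration with factors $M(A')^{(r)}$, $r<k$. Apply Lemma~\ref{graded}.

(b) Let $\mathfrak n_i$ be the span of all products with at least $i$ factors in $\mathfrak n$, so that $\mathfrak n_0=A$, $\mathfrak n_1=\mathfrak n$, and $\mathfrak n_i=0$ for large $i$. Choose $A_i$ with $\mathfrak n_i=A_i\oplus\mathfrak n_{i+1}$. Since $\mathfrak n_i\mathfrak n_j\subseteq\mathfrak n_{i+j}$, substitutions do not increase weight. Every finitely generated submodule is therefore contained in a submodule $\bigoplus_{r\le k}M(A)^{(r)}$, which has a finite filtration with factors $M(A')^{(r)}$. Since $A_0'\cong A/\mathfrak n$, Lemma~\ref{graded} applies again.
\end{proof}

\section{The Noetherian property}

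Let $A$ be reduced, and let $W_1,\ldots,W_p$ be sections of $A$, where $p\ge0$. Put
$$
M(A;W_1,\ldots,W_p)=W_1^*\otimes\cdots\otimes W_p^*\otimes M(A).
$$
Its homogeneous elements are multilinear forms
$$
f(v_1,\ldots,v_p;x_1,\ldots,x_n),\qquad v_j\in W_j,\quad x_i\in A.
$$
We call $v_1,\ldots,v_p$ the \emph{marked} variables. The algebra $\Lambda$ acts on the unmarked variables. Let $\Lambda_p$ be obtained from $\Lambda$ by freely adjoining, for all $n$ and $j$, the substitutions
\begin{equation}\label{marked}
v_j\mapsto v_jx_{n+1},\qquad v_j\mapsto x_{n+1}v_j
\end{equation}
on forms with $n$ unmarked variables. Then $M(A;W_1,\ldots,W_p)$ is a $\Lambda_p$-module. We first treat the case where no nonzero ideal annihilates all the marked variables.

\begin{lemma}\label{faithful}
Let $A\ne0$ be reduced, and suppose that $M(C)$ is universally Noetherian for every subalgebra $C\ne A$. If $W_1,\ldots,W_p$ are chief factors with $\bigcap_j\Ann W_j=0$, then $M(A;W_1,\ldots,W_p)$ is universally Noetherian over $\Lambda_p$.
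\end{lemma}

\begin{proof}
Let $Y$ be a Noetherian $\Gamma$-module. Then
$$
E=Y\otimes W_1^*\otimes\cdots\otimes W_p^*
$$
is also a Noetherian $\Gamma$-module. For a $\Gamma\otimes\Lambda_p$-submodule $N$ of $E\otimes M(A)$, let $\widetilde N\subseteq E\otimes\cO$ be the span of all \emph{generic values}
$$
f(v_1,\ldots,v_p;\xi_{i_1},\ldots,\xi_{i_n}),\qquad 1\le i_1,\ldots,i_n\le m,
$$
of homogeneous elements $f\in N$. Here $m=\dim A$, as in Section 2.

We need two properties of this construction. First,
\begin{equation}\label{detect}
f\in N\quad\Longleftrightarrow\quad\text{all generic values of $f$ lie in }\widetilde N.
\end{equation}
Indeed, in degree $n$, the passage from $E\otimes M(A)$ to $E\otimes\cO$, and from $N$ to $\widetilde N$, is the exact functor $V\mapsto(V\otimes(\F^m)^{\otimes n})_{S_n}$. By Schur--Weyl duality, this functor kills no Specht module with at most $m$ rows, and only such Specht modules occur in $E\otimes M_n(A)$. Applying this to the $S_n$-module generated by $f$ modulo $N$ gives \eqref{detect}.

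Second, with the notation of Proposition~\ref{conductor},
\begin{equation}\label{absorb}
\cZ\widetilde N\subseteq\widetilde N.
\end{equation}
In fact, \eqref{marked} and \eqref{subst} allow us to multiply $v_j$ successively, on either side, by arbitrary multilinear monomials in new variables. Hence $\widetilde N$ is invariant under the replacement of $v_j$ by $Tv_j$, for every $T\in U(W_j)$. If $T=c\cdot1_{W_j}$, this replacement is multiplication by $c$.

Now let $N_1\subseteq N_2\subseteq\cdots$ be a chain of submodules with union $N$, and take $\cR$ and $J$ from Proposition~\ref{conductor}. By Lemma~\ref{un}(c), the module $E\otimes\cO$ is Noetherian over $\Gamma\otimes\cR$. Therefore its submodule $Q=\cR\widetilde N$ equals $\cR\widetilde N_s$ for some $s$. By \eqref{absorb},
\begin{equation}\label{JQ}
JQ=J\widetilde N_s\subseteq\widetilde N_s.
\end{equation}

We next use the Artin--Rees argument. The algebra $\cR'=\bigoplus_{l\ge0}J^lt^l$, where $J^0=\cR$, is finitely generated, and $\bigoplus_l J^l\cO\,t^l$ is a finitely generated module over it. By Lemma~\ref{un}(c), the $\Gamma\otimes\cR'$-module
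$$
\bigoplus_{l\ge0}\bigl(Q\cap(E\otimes J^l\cO)\bigr)t^l
$$
is finitely generated. If $l$ exceeds the $t$-degrees of its generators, then
\begin{equation}\label{AR}
Q\cap(E\otimes J^l\cO)\subseteq JQ.
\end{equation}

For this $l$, choose $k$ as in Proposition~\ref{conductor}(c), and put
$$
K=E\otimes\bigcap_{C\ne A}M^k(A,C).
$$
The generic values of elements of $M^k(A,C)$ lie in $\mathfrak p_C^k$. Thus the generic values of elements of $N\cap K$ lie in $Q\cap(E\otimes J^l\cO)$. By \eqref{AR}, \eqref{JQ}, and \eqref{detect}, we obtain $N\cap K\subseteq N_s$.

Finally, $(E\otimes M(A))/K$ embeds in
$$
\bigoplus_{C\ne A}E\otimes\bigl(M(A)/M^k(A,C)\bigr).
$$
By Lemma~\ref{finite-sub} and Proposition~\ref{filtered}(a), this is a Noetherian $\Gamma\otimes\Lambda$-module. Hence $N+K=N_i+K$ for some $i\ge s$. Together with $N\cap K\subseteq N_i$, this gives $N=N_i$.
\end{proof}

\begin{theorem}\label{noether}
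For a finite-dimensional algebra $A$ over an algebraically closed field of characteristic zero, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $A$ is reduced;
\item[(b)] the $\Lambda$-module $M(A)$ is universally Noetherian;
\item[(c)] the $\Lambda$-module $M(A)$ is Noetherian.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly, (b) implies (c). If $z\ne0$ and $z^2=0$, then restriction maps $M(A)$ onto $M(\F z)$. All substitutions act on $M(\F z)$ as zero, so this module is not finitely generated. Thus (c) implies (a).

Let $A$ be reduced. We prove (b) by induction on $\dim A$. Since $M(0)=\F$, we may assume that $A\ne0$. By Lemma~\ref{closure}, the induction hypothesis applies to all proper subalgebras and proper quotients of $A$.

We show that $M=M(A;W_1,\ldots,W_p)$ is universally Noetherian over $\Lambda_p$ for every finite list of chief factors. The empty list then gives (b). We use a second induction, on the dimension of the ideal
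$$
I=\bigcap_{j=1}^p\Ann W_j,
$$
where $I=A$ if $p=0$. The case $I=0$ is Lemma~\ref{faithful}, so assume that $I\ne0$.

First consider the $\Lambda_{p+1}$-module $M'=M(A;W_1,\ldots,W_p,I)$. Choose ideals $0=I_0\subset I_1\subset\cdots\subset I_q=I$ of $A$ whose consecutive quotients are chief factors. The forms vanishing for $v_{p+1}\in I_t$ constitute a submodule of $M'$. We obtain a finite filtration of $M'$ with factors
$$
M(A;W_1,\ldots,W_p,I_t/I_{t-1}),\qquad 1\le t\le q.
$$
By \eqref{ann}, the ideal $I\cap\Ann(I_t/I_{t-1})$ does not contain $I_t$, so it is smaller than $I$. The second induction hypothesis shows that $M'$ is universally Noetherian.

We now reduce $M$ to $M'$. In the component of $M$ with $n$ unmarked variables, let $V_{n,r}$, for $0\le r\le n$, consist of the forms that vanish whenever one of $x_1,\ldots,x_r$ lies in $I$. Then
$$
V_{n,0}\supseteq V_{n,1}\supseteq\cdots\supseteq V_{n,n}\supseteq V_{n,n+1}=0.
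$$
Write $W^*=W_1^*\otimes\cdots\otimes W_p^*$. For $r<n$, restricting $x_{r+1}$ to $I$ gives
$$
V_{n,r}/V_{n,r+1}\cong W^*\otimes M_r(A/I)\otimes I^*\otimes M_{n-r-1}(A).
$$
Also, $V_{n,n}=W^*\otimes M_n(A/I)$. Regard $x_{r+1}$ as a new marked variable. The sum of all layers with $r<n$ and the sum of all layers with $r=n$ are then, respectively,
$$
M(A/I)\otimes M'\qquad\text{and}\qquad W^*\otimes M(A/I).
$$
By the first induction hypothesis and Lemma~\ref{un}, these modules are universally Noetherian over $\Lambda\otimes\Lambda_{p+1}$ and $\Lambda$.

It remains to check that the generators act by induced operators. This is immediate for the projections and for permutations within $x_1,\ldots,x_r$ or within $x_{r+2},\ldots,x_n$. Since $I$ is an ideal, a substitution \eqref{subst} with $i\le r$ maps the pair $(V_{n,r},V_{n,r+1})$ into $(V_{n+1,r+1},V_{n+1,r+2})$. It induces the corresponding substitution on $M(A/I)$. For $r<n$, the substitutions \eqref{subst} with $i\ge r+2$, the substitutions \eqref{marked}, and the substitutions
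$$
x_{r+1}\mapsto x_{r+1}x_{n+1},\qquad x_{r+1}\mapsto x_{n+1}x_{r+1}
$$
map this pair into $(V_{n+1,r},V_{n+1,r+1})$. For the last two, we again use that $I$ is an ideal. They induce all the required substitutions on $M'$. By Lemma~\ref{layers}, $M$ is universally Noetherian, and both inductions are complete.
\end{proof}

\section{Finite bases of identities}

From now on, $\F$ is again an arbitrary field of characteristic zero.

\begin{theorem}\label{main}
Let $A$ be a finite-dimensional algebra with a strongly nilpotent ideal $\mathfrak n$ such that $A/\mathfrak n$ is reduced. Then $\var(A)$ and all its subvarieties have finite bases of identities. In particular, every reduced algebra has the Specht property.
\end{theorem}

\begin{proof}
In characteristic zero, $T$-ideals are generated by their multilinear elements. The property of being generated in degrees at most $n$ is not affected by extension of the field. We may therefore assume that $\F$ is algebraically closed and that $A\ne0$.

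The hypothesis also holds for $A\times A$ and its ideal $\mathfrak n\times\mathfrak n$. By Theorem~\ref{noether} and Proposition~\ref{filtered}(b), finitely generated submodules of $M(A)$ and of $M(A\times A)$ are Noetherian. The same is then true for finite direct sums of copies of these modules.

Let $P_n$ be the space of multilinear nonassociative polynomials in $x_1,\ldots,x_n$. The permutations and the formulas \eqref{subst} turn
$$
P=\bigoplus_{n\ge1}P_n\qquad\text{and}\qquad P_{\ge2}=\bigoplus_{n\ge2}P_n
$$
into $\Lambda$-modules, generated by $x_1$ and $x_1x_2$, respectively. Every $T$-ideal meets $P$ in a submodule.

Evaluation embeds the cyclic module $P/(P\cap\Id(A))$ in $M(A)\otimes A$. Hence this module is Noetherian, and the $T$-ideals containing $\Id(A)$ satisfy the ascending chain condition. It remains to prove that $\Id(A)$ itself is finitely generated.

Every monomial in $P_n$, $n\ge2$, is uniquely a product $uv$ of two monomials. Define a multilinear map $\Phi(uv)$ on $A\times A$, with values in $A\otimes A$, by
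$$
\Phi(uv)\bigl((a_1,b_1),\ldots,(a_n,b_n)\bigr)=u(a_1,\ldots,a_n)\otimes v(b_1,\ldots,b_n).
$$
This gives a homomorphism of $\Lambda$-modules
$$
\Phi:P_{\ge2}\longrightarrow M(A\times A)\otimes A\otimes A.
$$
Its image is cyclic and hence Noetherian. Consequently, there are multilinear identities $f_1,\ldots,f_s$ of $A$ such that $\Phi(f_1),\ldots,\Phi(f_s)$ generate $\Phi(P_{\ge2}\cap\Id(A))$.

We claim that every $f\in P_n$ with $\Phi(f)=0$ follows from identities of $A$ of degree less than $n$. For a nonempty proper subset $\omega$ of $\{1,\ldots,n\}$, let $\omega'$ be its complement, and let $P_\omega$ be the space of multilinear polynomials in the $x_i$ with $i\in\omega$. Multiplication identifies $P_n$ with $\bigoplus_\omega P_\omega\otimes P_{\omega'}$. Write $f=\sum_\omega f_\omega$ accordingly. Setting $b_i=0$ for $i\in\omega$ and $a_i=0$ for $i\in\omega'$ kills all components of $\Phi(f)$ except $\Phi(f_\omega)$. Thus $f_\omega$ lies in the kernel of the tensor product of the two evaluation maps, that is,
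$$
f_\omega\in\bigl(P_\omega\cap\Id(A)\bigr)\otimes P_{\omega'}
+P_\omega\otimes\bigl(P_{\omega'}\cap\Id(A)\bigr).
$$
This proves the claim.

Now let $f\in P_n$ be any identity of $A$, where $n\ge2$. There is a consequence $g\in P_n$ of $f_1,\ldots,f_s$ with $\Phi(g)=\Phi(f)$. By the claim, $f-g$ follows from identities of smaller degree. There are no nonzero identities of degree one, so induction on $n$ shows that $f_1,\ldots,f_s$ form a basis of identities of $A$.
\end{proof}

The passage from $uv$ to $u\otimes v$ is an elementary form of the description of the relations of an operad as syzygies of right modules; compare \cite{Piontkovski}.

\begin{corollary}\label{generic}
For every $d\ge1$, there is an integer polynomial $\rho$ in the $d^3$ structure constants such that every $d$-dimensional algebra with $\rho\ne0$ has the Specht property. This polynomial is nonzero, and so is its restriction to the space of commutative algebras.
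\end{corollary}

\begin{proof}
Let $\rho$ be the resultant of the map $a\mapsto a^2$. It does not vanish on the algebra $\F\times\cdots\times\F$. If $\rho\ne0$, the algebra is reduced, and Theorem~\ref{main} applies.
\end{proof}

\begin{remark}
Whether an algebra is reduced depends only on the product $ab+ba$, so the commutator may be arbitrary. For the algebra $B$ of the Introduction,
$$
(\alpha e_1+\beta e_2)^2=(2\alpha^2+\beta^2)e_1+\alpha\beta e_2,
$$
so $B$ is reduced. Other examples are the evolution algebras with invertible structure matrix, in which $e_ie_j=0$ for $i\ne j$ and the squares $e_i^2$ form a basis, and the algebras in which $a^2$ is the gradient of a cubic form defining a smooth projective hypersurface.
\end{remark}

\section{Algebras with square-zero elements}

To prove that an algebra $A$ has no finite basis of identities, it suffices to find, for every large $n$, an algebra $D\notin\var(A)$ satisfying all multilinear identities of $A$ of degree at most $n$. We use this classical method in the next two theorems; compare \cite{Lvov,IK1}.

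\begin{lemma}\label{long}
Let $A$ be an anticommutative algebra such that the monomials
\begin{equation}\label{tripod}
R_x^k\bigl(R_x^i(y)\,R_x^j(z)\bigr),\qquad i,j,k\ge0,
\end{equation}
are linearly independent modulo $\Id(A)$. Then no finite-dimensional algebra $A'$ with $A\in\var(A')$ has a finite basis of identities.
\end{lemma}

\begin{proof}
Fix $n\ge2$ and put $s=\dim A'+1$. Let $D$ be the anticommutative algebra with basis
$$
a,\qquad b_2,\ldots,b_s,\qquad c_{ij}\quad(1\le i\le s,\ 0\le j\le n),
$$
whose nonzero products, up to anticommutativity, are
$$
c_{ij}a=c_{i,j+1}\quad(j<n),\qquad c_{in}b_{i+1}=c_{i+1,0}\quad(i<s).
$$
The polynomial
$$
\sum_{\sigma\in S_s}\sgn(\sigma)\,
R_{y_{\sigma(s)}}R_x^n\cdots R_{y_{\sigma(2)}}R_x^n(y_{\sigma(1)})
$$
is alternating in $s$ variables, so it vanishes on $A'$. For $x=a$, $y_1=c_{10}$, and $y_i=b_i$ $(i\ge2)$, its value is $c_{s0}$. Hence $D\notin\var(A')$.

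Let $f$ be a multilinear identity of $A'$ of degree at most $n$, and substitute basis elements of $D$ into $f$. A nonzero product of two or more basis elements has exactly one factor $c_{ij}$. If it also has two factors among the $b_i$, then it has at least $n$ factors $a$. Therefore every monomial of $f$ vanishes if three or more arguments differ from $a$.

Otherwise, after renumbering the variables, the value of $f$ is a value of $f(y,z,x,\ldots,x)$. Modulo anticommutativity, this polynomial is a linear combination of the monomials \eqref{tripod}. It is an identity of $A$, so all the coefficients are zero. Thus $f$ vanishes on $D$.
\end{proof}

\begin{theorem}\label{anti}
Let $d\ge4$. In the space of anticommutative multiplications on $\F^d$, there is a nonempty Zariski open set consisting of central simple algebras without a finite basis of identities. Moreover, no finite-dimensional algebra whose variety contains one of them has a finite basis of identities.
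\end{theorem}

\begin{proof}
We may work over $\overline{\F}$, since the $\F$-points of an affine space are dense and the hypothesis of Lemma~\ref{long} is not affected by extension of the field. Let $\Omega$ be the set of anticommutative algebras $A$ containing an element $a$ with the following properties:
\begin{enumerate}
\item[(i)] $R_a$ has three distinct simple eigenvalues $\lambda_1,\lambda_2,\lambda_3$, with eigenvectors $e_i$ and spectral projections $\pi_i$;
\item[(ii)] $\pi_3(e_1e_2)\ne0$;
\item[(iii)] the three linear forms $\ell_i(b)=\tr(\pi_iR_b)$ are linearly independent.
\end{enumerate}
The variety of tuples $(A,a,\lambda_1,\lambda_2,\lambda_3)$ satisfying (i) is \'etale over the space of pairs $(A,a)$, so its projection to the space of multiplications is an open map. Conditions (ii) and (iii) are open on this variety. Hence $\Omega$ is open.

To see that $\Omega$ is nonempty, take a basis $e_0,\ldots,e_{d-1}$ and let the nonzero products, up to anticommutativity, be
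$$
e_ie_0=ie_i\quad(i=1,2,3),\qquad e_1e_2=e_1+e_3,\qquad e_2e_3=e_2.
$$
Conditions (i) and (ii) hold for $a=e_0$. For $b=\sum\beta_ie_i$, the forms in (iii) are $\beta_0+\beta_2$, $2\beta_0+\beta_3$, and $3\beta_0$, which are independent.

Let $A\in\Omega$. Choose $b_1,b_2,b_3\in A$ with $\ell_i(b_j)=\delta_{ij}$, and put
$$
x=a+t_1b_1+t_2b_2+t_3b_3\in A\otimes\overline{\F}[[t_1,t_2,t_3]].
$$
By Hensel's lemma, $\lambda_i,e_i,\pi_i$ lift to eigenvalues $\widehat\lambda_i$, eigenvectors $\widehat e_i$, and spectral projections $\widehat\pi_i$ of $R_x$. The linear term of $\widehat\lambda_i$ is $\sum_j\ell_i(b_j)t_j=t_i$. Hence the three series $\widehat\lambda_i$ are algebraically independent. We have
$$
\widehat\pi_3R_x^k\bigl(R_x^i(\widehat e_1)\,R_x^j(\widehat e_2)\bigr)
=\widehat\lambda_1^{\,i}\,\widehat\lambda_2^{\,j}\,\widehat\lambda_3^{\,k}\;
\widehat\pi_3(\widehat e_1\widehat e_2),
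$$
and the last factor is nonzero by (ii). Thus the monomials \eqref{tripod} are independent modulo $\Id(A)$, and Lemma~\ref{long} applies.

Finally, let $0<r<d$. The multiplications for which a given $r$-dimensional subspace is an ideal form a subspace of codimension
$$
(d-r)\left(r(d-r)+\binom r2\right).
$$
This exceeds the dimension $r(d-r)$ of the Grassmannian. The algebras that are not simple over $\overline{\F}$ therefore lie in a proper closed subset, which we remove from $\Omega$.
\end{proof}

\begin{theorem}\label{three}
The algebra $A_3$ with basis $u,v,z$ and nonzero products
$$
uu=v+z,\qquad vu=u,\qquad vz=v
$$
is central simple and has no finite basis of identities.
\end{theorem}

\begin{proof}
For $x=\alpha u+\beta v+\gamma z$, we have
$$
(ux)z=\alpha v,\qquad xz=\beta v,\qquad (vx)z=\gamma v.
$$
Over any extension of $\F$, a nonzero ideal thus contains $v$, and then $u=vu$ and $z=uu-v$. Hence $A_3$ is central simple.

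For $n\ge2$, let $D$ have basis $a,b,c,d_0,\ldots,d_n,e$ and nonzero products
$$
aa=d_0,\qquad d_ic=d_{i+1}\quad(i<n),\qquad d_nb=e.
$$
Since $R_v=0$, the right multiplications of $A_3$ form a two-dimensional space. Therefore
$$
\sum_{\sigma\in S_3}\sgn(\sigma)\,
R_{x_{\sigma(3)}}R_y^{n-1}R_{x_{\sigma(2)}}R_{x_{\sigma(1)}}(x)
$$
is an identity of $A_3$. Its value for $x=x_1=a$, $y=x_2=c$, and $x_3=b$ is $e$. Thus $D\notin\var(A_3)$.

Let $f$ be a multilinear identity of $A_3$ of degree at most $n$. Substitute basis elements of $D$, and suppose that some monomial has a nonzero value. As a bracketed word in the basis elements, this monomial has one of the forms
$$
R_c^k(aa),\qquad R_c^k(d_i),\qquad R_c^k(d_i)\,b.
$$
In each case, it is the only nonzero bracketed word with the given factors. The value of $f$ is therefore $\delta$ times its value, where $\delta$ is the sum of the coefficients of the monomials of $f$ that turn into this word.

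In the same substitution, replace $a$ and $b$ by $u$, $c$ by $z$, and $d_i$ by $v$. In each case, distinct arguments remain distinct, and the three words become
$$
R_z^k(uu),\qquad R_z^k(v),\qquad R_z^k(v)\,u.
$$
They are nonzero in $A_3$. Since $zA_3=0$ and $uz=uv=0$, each is again the only nonzero bracketed word with the given factors. As $f$ vanishes on $A_3$, we get $\delta=0$. Hence $f$ vanishes on $D$.
\end{proof}

\begin{theorem}\label{two}
The algebra $A_2$ with basis $z,w$ and multiplication
$$
zz=ww=0,\qquad wz=z+w,\qquad zw=z-w
$$
is central simple and does not have the Specht property. The variety $\var(A_2)$ contains a continuum of distinct subvarieties.
\end{theorem}

\begin{proof}
Write $x\circ y=xy+yx$ and $[x,y]=xy-yx$. Then $z\circ w=2z$ and $[w,z]=2w$. Over any extension of $\F$, a nonzero ideal contains $z$ by the first equality, and then $w$ by the second. Hence $A_2$ is central simple.

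The algebra $A_2\otimes\F[t,\varepsilon]/(\varepsilon^3)$ belongs to $\var(A_2)$. Its elements
$$
a=t(z+\varepsilon w),\quad b=t^2\varepsilon z,\quad
w_n=t^n\varepsilon^2w,\quad z_n=t^n\varepsilon^2z\qquad(n\ge3)
$$
form a basis of a subalgebra $D$, with nonzero products
\begin{gather*}
aa=2b,\qquad ab=z_3+w_3,\qquad ba=z_3-w_3,\\
w_na=z_{n+1}+w_{n+1},\qquad aw_n=z_{n+1}-w_{n+1}.
\end{gather*}
In particular, every $z_n$ annihilates $D$. For $n\ge4$, consider the polynomial of degree $n$
$$
h_n(x)=[\ldots[[x^2,x],x],\ldots,x]\circ x.
$$
Let $x\in D$, and let $\alpha$ be its coefficient of $a$. Then $x^2=2\alpha^2b$ modulo the span of the $z_i$, so $[x^2,x]=-4\alpha^3w_3$. Since $[w_i,x]=2\alpha w_{i+1}$ and $w_i\circ x=2\alpha z_{i+1}$, we obtain
$$
h_n(x)=-2^{n-1}\alpha^nz_n.
$$
For $\Sigma\subseteq\{4,5,\ldots\}$, the quotient of $D$ by the span of $\{z_n:n\in\Sigma\}$ therefore satisfies $h_n=0$ if and only if $n\in\Sigma$. These quotients generate distinct subvarieties of $\var(A_2)$. Moreover, no $h_n$ follows from the others modulo $\Id(A_2)$, so the subvariety defined by all the $h_n$ has no finite basis of identities.
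\end{proof}

A one-dimensional algebra is either reduced or has zero multiplication, so it has the Specht property by Theorem~\ref{main}. Thus the dimension in Theorem~\ref{two} is the smallest possible.

\begin{thebibliography}{99}

\bibitem{ASZ} M. Artin, L. W. Small, J. J. Zhang, Generic flatness for strongly Noetherian algebras, J. Algebra 221 (1999), 579--610.

\bibitem{DIU} V. Dotsenko, N. Ismailov, U. Umirbaev, Polynomial identities in Novikov algebras, Math. Z. 303 (2023).

\bibitem{Drensky} V. Drensky, Finite basis problem for varieties of algebraic systems, arXiv:2602.18805.

\bibitem{Formanek} E. Formanek, Central polynomials for matrix rings, J. Algebra 23 (1972), 129--132.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, Boston, 1994.

\bibitem{Grishin} A. V. Grishin, On the finite basis property of systems of generalized polynomials, Izv. Akad. Nauk SSSR Ser. Mat. 54 (1990), 899--927.

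\bibitem{Ilt91} A. V. Iltyakov, Finiteness of the basis of identities of a finitely generated alternative PI-algebra over a field of characteristic zero, Sibirsk. Mat. Zh. 32 (1991), no. 6, 61--76.

\bibitem{Ilt92} A. V. Iltyakov, On finite basis of identities of Lie algebra representations, Nova J. Algebra Geom. 1 (1992), 207--259.

\bibitem{IK1} I. M. Isaev, A. V. Kislitsin, Identities in vector spaces and examples of finite-dimensional linear algebras having no finite basis of identities, Algebra and Logic 52 (2013), 290--307.

\bibitem{IK2} I. M. Isaev, A. V. Kislitsin, Example of simple finite dimensional algebra with no finite basis of its identities, Comm. Algebra 41 (2013), 4593--4601.

\bibitem{IU24} N. Ismailov, U. Umirbaev, On a variety of right-symmetric algebras, arXiv:2311.17758.

\bibitem{IU26} N. Ismailov, U. Umirbaev, Polynomial identities of the two-dimensional simple right-symmetric algebra, arXiv:2611.28826.

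\bibitem{Kemer} A. R. Kemer, Finite basability of identities of associative algebras, Algebra i Logika 26 (1987), 597--641.

\bibitem{Kis17} A. V. Kislitsin, Simple finite-dimensional algebras without finite basis of identities, Sibirsk. Mat. Zh. 58 (2017), 591--598.

\bibitem{Kis23} A. V. Kislitsin, On simple finite-dimensional algebras with infinite basis of identities, Mat. Zametki 114 (2023), 753--758.

\bibitem{Lvov} I. V. L'vov, Finite-dimensional algebras with infinite bases of identities, Sibirsk. Mat. Zh. 19 (1978), 91--99.

\bibitem{MP} Yu. N. Mal'tsev, V. A. Parfenov, A nonassociative algebra having no finite basis for its laws, Sibirsk. Mat. Zh. 18 (1977), 1420--1421.

\bibitem{Murskii} V. L. Murskii, The existence of a finite basis of identities, and other properties of ``almost all'' finite algebras, Problemy Kibernet. 30 (1975), 43--56.

\bibitem{Piontkovski} D. Piontkovski, On Kurosh problem in varieties of algebras, arXiv:0905.4748.

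\bibitem{Polin} S. V. Polin, Identities of finite algebras, Sibirsk. Mat. Zh. 17 (1976), 1356--1366.

\bibitem{Razmyslov} Yu. P. Razmyslov, \emph{Identities of Algebras and Their Representations}, Transl. Math. Monogr. 138, Amer. Math. Soc., Providence, 1994.

\bibitem{SS} S. V. Sam, A. Snowden, Gr\"obner methods for representations of combinatorial categories, J. Amer. Math. Soc. 30 (2017), 159--203.

\bibitem{SST} S. V. Sam, A. Snowden, P. Tosteson, Polynomial representations of the Witt Lie algebra, arXiv:2210.00399.

\bibitem{Shchigolev} V. V. Shchigolev, Finite basis property of $T$-spaces over fields of characteristic zero, Izv. Math. 65 (2001), 1041--1071.

\bibitem{VZ} A. Ya. Vais, E. I. Zelmanov, Kemer's theorem for finitely generated Jordan algebras, Izv. Vyssh. Uchebn. Zaved. Mat. (1989), no. 6, 42--51.

\bibitem{Zubrilin} K. A. Zubrilin, Algebras satisfying Capelli identities, Sb. Math. 186 (1995), 359--370.

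\end{thebibliography}

\end{document}
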